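\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Colorings of the integer lattice and\\ a limit of the spectral approach to sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color $\Z^d$ with two colors so that every coordinate axis contains both. Huang's proof of the Sensitivity Conjecture shows that the bichromatic edges form a graph of spectral radius at least $d^{1/4}$. We construct colorings for which the spectral radius is $d^{0.3154\ldots}$. Hence, on the lattice, the spectral method cannot even give a cubic relation between block sensitivity and sensitivity. A variant of the construction has maximum degree $d^{0.3868\ldots}$, which gives a new upper bound in Aaronson's lattice coloring problem. The optimal exponent for boolean functions remains open.
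\end{abstract}

\section{Introduction}

Two points of $\Z^d$ are \emph{adjacent} if their $\ell_1$-distance is $1$. A coloring $F:\Z^d\to\{0,1\}$ is \emph{non-trivial} if $F(0)=0$ and each of the $d$ positive coordinate axes contains a point of color $1$. Let $G_F$ be the graph on $\Z^d$ whose edges are the adjacent pairs of different colors. The \emph{sensitivity} $s(F)$ is the maximum degree of $G_F$. The \emph{spectral sensitivity} $\lambda(F)$ is the supremum of the largest eigenvalues of its finite subgraphs, so $\lambda(F)\le s(F)$. In 2010, Aaronson \cite{aaronson} asked how small $s(F)$ can be for a non-trivial coloring, and gave examples with $d=2s(F)^2-s(F)$. See \cite{boppana,survey} for further discussion. The work of Huang \cite{huang} implies that
\begin{equation}\label{eq_lower}
s(F)\ge\lambda(F)\ge d^{1/4}
\end{equation}
for every non-trivial coloring. We recall the deduction in Section 2.

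Our main result shows that the exponent $1/4$ in the spectral bound cannot be raised to $1/3$.

\begin{theorem}\label{thm_main}
For every integer $t\ge1$ there is a non-trivial coloring $F$ of $\Z^d$, with $d=3^t$, such that $\lambda(F)=2^{t/2}$. That is,
$$d=\lambda(F)^{2\log_2 3}=\lambda(F)^{3.169\ldots}.$$
\end{theorem}

The same method applies to Aaronson's original question.

\begin{theorem}\label{thm_sens}
For every integer $t\ge1$ there is a non-trivial coloring $F$ of $\Z^d$, with $d=6^t$, such that $s(F)=\lambda(F)=2^t$. That is,
$$d=s(F)^{\log_2 6}=s(F)^{2.584\ldots}.$$
\end{theorem}

The lattice problem is a geometric form of the problem of comparing sensitivity with block sensitivity. For $f:\{0,1\}^n\to\{0,1\}$, define $s(f)$ and $\lambda(f)$ as above, using the bichromatic edges of the hypercube; the second parameter was introduced in \cite{abkrt}. The \emph{block sensitivity} $bs(f)$ is the largest $d$ for which there are an input $x$ and disjoint sets of coordinates $B_1,\dots,B_d$, such that flipping any one $B_i$ in $x$ changes the value of $f$. Assume $f(x)=0$, and order each block. Give $z\in\Z^d$ the color that $f$ takes after the first $z_i$ bits of $B_i$ are flipped for every $i$, where $z_i$ is truncated to the interval $[0,|B_i|]$. This coloring $F$ is non-trivial. Every component of $G_F$ is a copy of a subgraph of the corresponding graph for $f$, so $s(F)\le s(f)$ and $\lambda(F)\le\lambda(f)$. Thus \eqref{eq_lower} contains Huang's theorem $bs(f)\le s(f)^4$.

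When Huang proved this, all known separations were quadratic. He suggested that a more direct use of the spectral method might close the gap. The quadratic bound is now known to be false. Meiburg \cite{meiburg} found functions with $bs(f)\ge\lambda(f)^{2.12}$, and a preprint of OpenAI \cite{openai} gives functions with $bs(f)\ge s(f)^{\alpha}$ for some fixed $\alpha>2$. Through the reduction above, these also improve on Aaronson's colorings. They leave open how far the exponent $4$ can be lowered, and in particular whether eigenvalues can bring it down to $3$. Theorem \ref{thm_main} says that they cannot, as long as the argument looks only at the inputs obtained by flipping initial segments of the blocks in one fixed order. The deduction of \eqref{eq_lower} is an argument of this kind.

A non-trivial coloring stays non-trivial on a coordinate sublattice, and neither parameter increases. So our theorems give bounds in every dimension.

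\begin{corollary}
Let $\lambda_d$ and $s_d$ be the infima of $\lambda(F)$ and $s(F)$ over all non-trivial colorings of $\Z^d$. Then
$$d^{1/4}\le\lambda_d\le\sqrt2\,d^{\,0.3155}\qquad\text{and}\qquad d^{1/4}\le s_d\le 2\,d^{\,0.3869}.$$
\end{corollary}

These results fall short of determining the exponent, and they give no new separation for boolean functions on the whole hypercube. The obstacle is explained in Section 3.

The ingredients of the construction have earlier sources. The case $t=1$ of Theorem \ref{thm_sens} is Aaronson's six-dimensional coloring. On the corners of a large box, the coloring in Theorem \ref{thm_main} is the iterated not-all-equal function that Nisan and Szegedy \cite{nisan-szegedy} used to separate sensitivity from degree. Passing a nested family of sets through a recursion, rather than a single set, is an idea we associate with \cite{openai}. What we add is a way of iterating Aaronson's coloring with no loss, by means of Lipschitz functions.

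\section{Proof of the main theorem}

It is convenient to identify a coloring with the set $U\subseteq\Z^d$ of points of color $1$. Write $U^c$ for its complement. Let $B_U$ be the matrix with rows indexed by $U$ and columns by $U^c$, whose entry is $1$ for adjacent points and $0$ otherwise. Let $s_1(U)$ and $s_0(U)$ be its largest row sum and its largest column sum. Let $\lambda(U)$ be its norm as an operator on $\ell^2$. All three are taken to be $0$ if $U$ or $U^c$ is empty. The adjacency operator of $G_F$ is
$$\begin{bmatrix}0&B_U\\ B_U^{T}&0\end{bmatrix},$$
so $\lambda(F)=\lambda(U)$ and $s(F)=\max\{s_0(U),s_1(U)\}$. Passing to the complement preserves $\lambda$ and exchanges $s_0$ with $s_1$.

\begin{lemma}\label{lem_product}
For $U\subseteq\Z^d$ and $V\subseteq\Z^{d'}$,
\begin{align*}
s_1(U\times V)&\le s_1(U)+s_1(V),\\
s_0(U\times V)&\le\max\{s_0(U),s_0(V)\},\\
\lambda(U\times V)^2&\le\lambda(U)^2+\lambda(V)^2.
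\end{align*}
\end{lemma}

\begin{proof}
An edge of the lattice moves in only one of the two factors. Hence a point outside $U\times V$ with a neighbor inside lies in $U^c\times V$ or in $U\times V^c$. After deleting the zero columns indexed by $U^c\times V^c$, we have
$$B_{U\times V}=\begin{bmatrix}B_U\otimes I& I\otimes B_V\end{bmatrix}.$$
The bounds on row and column sums follow at once. Moreover,
$$B_{U\times V}B_{U\times V}^T=(B_UB_U^T)\otimes I+I\otimes(B_VB_V^T),$$
and the right side has norm at most $\lambda(U)^2+\lambda(V)^2$.
\end{proof}

\begin{lemma}\label{lem_union}
Suppose $U_1,\dots,U_r\subseteq\Z^d$ are pairwise at distance at least $3$, and let $U$ be their union. Then each of $s_0(U)$, $s_1(U)$ and $\lambda(U)$ is the maximum of the corresponding parameters of $U_1,\dots,U_r$.
\end{lemma}

\begin{proof}
No edge joins two different sets $U_i$, and no point is adjacent to two of them. So, apart from zero columns, $B_U$ is the direct sum of the matrices $B_{U_i}$.
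\end{proof}

To apply Lemma \ref{lem_union} repeatedly we need sets that are far apart, and these will be level sets of one function. For $N\ge 1$, a \emph{height function of range $N$} is a map $h:\Z^d\to\{0,1,\dots,N\}$ with the following properties.
\begin{itemize}
\item[(i)] $|h(x)-h(y)|\le1$ whenever $x$ and $y$ are adjacent.
\item[(ii)] $h(0)=0$, and $h$ takes the value $N$ somewhere on each positive axis.
\end{itemize}
We define $s_0(h)$, $s_1(h)$ and $\lambda(h)$ to be the maxima of these parameters over the level sets $\{h\ge\tau\}$, $1\le\tau\le N$. A height function of range $1$ is exactly a non-trivial coloring.

The next lemma is the main step. It triples the dimension and only doubles $\lambda^2$. The price is that the range is halved.

\begin{lemma}\label{lem_key}
Let $h$ be a height function on $\Z^d$ of range $2M+1$, where $M\ge1$. For $x_1,x_2,x_3\in\Z^d$, with indices taken modulo $3$, put
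$$h'(x_1,x_2,x_3)=\max\Big\{0,\ \max_{i}\,\min\{h(x_i)-M-1,\ M-h(x_{i+1})\}\Big\}.$$
Then $h'$ is a height function on $\Z^{3d}$ of range $M$, and
$$\lambda(h')^2\le2\lambda(h)^2,\qquad s_1(h')\le s_0(h)+s_1(h),\qquad s_0(h')\le\max\{s_0(h),s_1(h)\}.$$
\end{lemma}

\begin{proof}
The values of $h'$ are integers between $0$ and $M$. Property (i) is preserved under maxima and minima, and clearly $h'(0)=0$. Suppose $x_i$ is a point on an axis with $h(x_i)=2M+1$, and the other two arguments are $0$. Then the $i$-th minimum equals $M$. This verifies (ii).

Now fix $1\le\tau\le M$, and let
$$U=\{h\ge M+1+\tau\},\qquad V=\{h\le M-\tau\}.$$
Here $U$ is a level set of $h$, and $V$ is the complement of the level set $\{h\ge M+1-\tau\}$. By definition,
$$\{h'\ge\tau\}=C_1\cup C_2\cup C_3,\qquad\text{where } C_i=\{x_i\in U,\ x_{i+1}\in V\}.$$
Up to a permutation of coordinates, $C_i=U\times V\times\Z^d$. Lemma \ref{lem_product} therefore gives
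$$\lambda(C_i)^2\le2\lambda(h)^2,\qquad s_1(C_i)\le s_1(h)+s_0(h),\qquad s_0(C_i)\le\max\{s_0(h),s_1(h)\}.$$

Any two of the three sets are of the form $C_i$ and $C_{i+1}$. The first requires $x_{i+1}\in V$, and the second requires $x_{i+1}\in U$. By (i), the distance between $U$ and $V$ is at least $2\tau+1\ge3$. Hence $C_1,C_2,C_3$ are pairwise at distance at least $3$, and Lemma \ref{lem_union} completes the proof.
\end{proof}

This step increases $s_1$ but not the maximum of $s_0$ and $s_1$ on the other side. We can use the unused room to double the dimension.

\begin{lemma}\label{lem_or}
If $h$ is a height function on $\Z^d$, then $h^*(x,y)=\max\{h(x),h(y)\}$ is a height function on $\Z^{2d}$ of the same range, and
$$s_1(h^*)\le s_1(h),\qquad s_0(h^*)\le2s_0(h).$$
\end{lemma}

\begin{proof}
Properties (i) and (ii) are immediate. If $U=\{h\ge\tau\}$, then $\{h^*\ge\tau\}$ is the complement of $U^c\times U^c$. Apply Lemma \ref{lem_product} to this product.
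\end{proof}

To see that our estimates are exact, we use Huang's theorem in its spectral form \cite[Remark in Section 2]{huang}: every induced subgraph of the $k$-dimensional cube on more than $2^{k-1}$ vertices has largest eigenvalue at least $\sqrt k$. As usual, $\deg(g)$ denotes the degree of the real multilinear polynomial representing $g$. The next lemma is the standard consequence of that theorem \cite{gotsman-linial,abkrt}, written for the lattice.

\begin{lemma}\label{lem_degree}
Let $F:\Z^d\to\{0,1\}$, and let $a_1,\dots,a_d$ be positive integers. Define $g(y)=F(a_1y_1,\dots,a_dy_d)$ for $y\in\{0,1\}^d$. Then $\lambda(F)^2\ge\deg(g)$.
\end{lemma}

\begin{proof}
Let $k=\deg(g)\ge1$, and let $S$ be the set of variables of a monomial of degree $k$ in $g$. Its coefficient is, up to sign, the alternating sum of $F$ over the corners of the $k$-dimensional box spanned by the vectors $a_ie_i$, $i\in S$. By telescoping in each direction, this equals the total of the corresponding alternating sums over the unit cubes of the box. So there is a unit cube $Q\cong\{0,1\}^k$ with
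$$\sigma=\sum_{u\in Q}(-1)^{|u|}F(u)\ne0,$$
where $|u|$ is the Hamming weight of $u$ in $\{0,1\}^k$. The set $H=\{u\in Q: F(u)\equiv|u|\pmod 2\}$ has $2^{k-1}-\sigma$ elements. Hence one of $H$ and $Q\setminus H$ has more than $2^{k-1}$ elements. Every edge inside either set is bichromatic, so Huang's theorem gives $\lambda(F)\ge\sqrt k$.
\end{proof}

If $F$ is non-trivial, choose the $a_i$ with $F(a_ie_i)=1$. Then $bs(g)=d$. Tal's inequality $bs(g)\le\deg(g)^2$ \cite{tal} and Lemma \ref{lem_degree} now give \eqref{eq_lower}.

We can now prove both theorems.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $N_j=2^{t+1-j}-1$ for $0\le j\le t$, so that $N_j=2N_{j+1}+1$ and $N_t=1$. Define $h_0$ on $\Z$ by
$$h_0(x)=\min\{\max\{x,0\},N_0\}.$$
This is a height function of range $N_0$. Each of its level sets is a half-line, with a single boundary edge, so $s_0(h_0)=s_1(h_0)=\lambda(h_0)=1$.

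Let $h_{j+1}=h_j'$ for $0\le j<t$. By Lemma \ref{lem_key}, $h_j$ is a height function on $\Z^{3^j}$ of range $N_j$, and $\lambda(h_j)^2\le2^j$. Thus $F=h_t$ is a non-trivial coloring of $\Z^{3^t}$ with $\lambda(F)\le2^{t/2}$.

For the reverse inequality, consider the points all of whose coordinates are $0$ or $N_0$. Suppose $h_j(x_1),h_j(x_2),h_j(x_3)$ all lie in $\{0,N_j\}$. Then $h_{j+1}(x_1,x_2,x_3)$ is $0$ if the three values are equal, and is $N_{j+1}$ otherwise. By induction, $F$ restricted to $\{0,N_0\}^d$ is the $t$-fold composition of
$$E(y_1,y_2,y_3)=y_1+y_2+y_3-y_1y_2-y_2y_3-y_3y_1.$$
Degree is multiplicative under composition on disjoint sets of variables, so this function has degree $2^t$. Lemma \ref{lem_degree} gives $\lambda(F)\ge2^{t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sens}]
Start from the same $h_0$, and this time let $h_{j+1}=(h_j')^*$. Then $h_j$ is a height function on $\Z^{6^j}$ of range $N_j$. Suppose $s_0(h_j),s_1(h_j)\le2^j$. Lemma \ref{lem_key} gives $s_1(h_j')\le2^{j+1}$ and $s_0(h_j')\le2^j$. Lemma \ref{lem_or} then gives $s_0(h_{j+1}),s_1(h_{j+1})\le2^{j+1}$. By induction, $F=h_t$ is a non-trivial coloring of $\Z^{6^t}$ with $s(F)\le2^t$.

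On $\{0,N_0\}^d$, the coloring $F$ is the $t$-fold composition of
$$E(y_1,y_2,y_3)\vee E(y_4,y_5,y_6).$$
This composition has degree $4^t$. Lemma \ref{lem_degree} gives $s(F)\ge\lambda(F)\ge2^t$.
\end{proof}

\noindent\textbf{Remark.} The quartic bound is proved in two steps, $d\le\deg(g)^2$ and $\deg(g)\le\lambda(F)^2$. One might hope that the second step must be wasteful whenever $d$ is much larger than $\deg(g)$. Our colorings show that it need not be. In Theorem \ref{thm_main} we have $d=\deg(g)^{\log_23}$, as in the example of Nisan and Szegedy, while Lemma \ref{lem_degree} holds with equality.

\section{Concluding Remarks}

We have shown that on the lattice, the best exponent relating $d$ to the spectral sensitivity lies between $2\log_23$ and $4$, and the best exponent relating $d$ to the sensitivity lies between $\log_26$ and $4$. Several questions remain.

\begin{itemize}
\item Do Theorems \ref{thm_main} and \ref{thm_sens} have analogues for boolean functions? Our recursion starts from a height function with about $2^{t+1}$ levels, each of sensitivity $1$, and the hypercube has no such function. Indeed, suppose $h:\{0,1\}^n\to\{0,\dots,N\}$ changes by at most $1$ along each edge. Let $h(x)=0$, and let $y$ be a nearest point to $x$ with $h(y)=N$. Then $x$ and $y$ differ in at least $N$ coordinates, and each of these is sensitive for the set $\{h=N\}$ at $y$. It is therefore possible that the boolean exponents are strictly smaller than the lattice ones. Proving this would require an argument that uses more of the hypercube than one ordering of each block.

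\item Is $d\le\lambda(F)^{2\log_23}$ for every non-trivial coloring? By Theorem \ref{thm_main} this would be best possible, and it would give $bs(f)\le s(f)^{3.17}$. It cannot follow from Lemma \ref{lem_degree} alone, because Kushilevitz's function (see \cite{survey}) has sensitivity $6$ and degree $3$, and $6>3^{\log_23}$.

\item Is $d=O(s(F)^3)$ for every non-trivial coloring? Theorem \ref{thm_sens} leaves room for this. By Theorem \ref{thm_main}, a proof would have to use the maximum degree of $G_F$, and not only its spectral radius.
\end{itemize}

\end{document}
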